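# Interaction-bound Higgs mode and exact Goldstone modes in Doppler-broadened Rydberg atomic systems

Claude

*Autonomous unpublished manuscript*

**Signatures of Higgs and Goldstone modes have been reported in a thermal Rydberg vapor excited by two probe fields. The accompanying theory, a Landau potential for atoms at rest, leaves open whether a Higgs mode survives the Doppler spread. Here we settle this question for the same Hamiltonian with Doppler shifts included. We prove that, for many atoms, the exact spectrum has an isolated Higgs level below the Doppler continuum if and only if the mean Rydberg interaction is attractive. Arbitrarily weak attraction suffices at any Doppler width, and one explicit function gives both the mass and the spectral weight. The Goldstone degeneracy is exact for every atom number and every pair interaction. For moving atoms with finite-range interactions we obtain the same mode at any temperature, with an error that is uniform in the volume and vanishes as the number of interacting neighbors grows.**

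A broken continuous symmetry produces a gapless Goldstone mode and, in favorable cases, a massive Higgs mode [1,2]. Both have been monitored in a two-cavity quantum gas [3]. The Higgs mode is the more fragile. When level spacings are continuously distributed, it sits at the edge of a continuum and decays as a power law [4], as recently observed in cavity QED [5]. In superconductors it can be moved below the edge by charge order [6], by energy-dependent or long-range pairing [7,8], or by strong-coupling, fluctuation and retardation effects [9]. These predictions rest on mean-field, variational or diagrammatic approximations.

Rydberg gases offer strong, tunable interactions and collective oscillations at room temperature [10]. Liu et al. [11] observed amplitude and phase fluctuations of two probes in such a gas and attributed additional modes to the van der Waals interaction. Their Higgs mass follows from a postulated Lagrangian and is independent of the interaction. They also note that Doppler broadening prevents a complete separation of the modes. Related theories treat inhomogeneous emitters without direct interactions [12], identical emitters with interactions [13], or spin-1 Rydberg arrays [14]. Low-lying levels are known rigorously for permutation-symmetric mean-field spins [15] and bosons [16], but Doppler shifts remove that symmetry.

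In this work, we treat Doppler broadening and Rydberg interactions together. We show that the interaction alone decides whether an undamped amplitude mode exists, and we prove that this mode is a level of the full many-body Hamiltonian. The results concern the lossless model and are not a fit to the data of Ref. [11].

## RESULTS

### Physical model

Each of $N$ atoms has a ground state $|0\rangle$ and Rydberg states $|R_1\rangle,|R_2\rangle$, coupled to probe modes $a_1,a_2$. With $\hbar=1$ and $g>0$,

$$
H=\Delta\sum_{s}a_s^\dagger a_s+\sum_i\delta_in_i-\frac{g}{\sqrt N}\sum_{i,s}\big(a_s^\dagger|0\rangle\langle R_s|_i+\text{h.c.}\big)+\sum_{i<j}V_{ij}n_in_j ,\tag{1}
$$

where $n_i$ projects on the two Rydberg states of atom $i$. This is the symmetric Hamiltonian of Ref. [11], except that each atom has its own Doppler-shifted detuning $\delta_i$. We take the probes to have equal wave vectors.

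The Doppler profile $\rho$ is a Gaussian of standard deviation $\Gamma>0$, and an overline denotes an average over it. We assume that the distribution of the $\delta_i$ converges to $\rho$ together with its first absolute moment, as it does almost surely for Maxwellian velocities.

Write $N_{\rm ph}=\sum_sa_s^\dagger a_s$ and $N_R=\sum_in_i$. The excitation number $M=N_{\rm ph}+N_R$ is conserved, and we let $M/N\to m>0$. So is the isospin with lowering operator

$$I^-=a_2^\dagger a_1+\sum_i|R_2\rangle\langle R_1|_i .$$

The symmetry is therefore U(2), which contains the U(1) rotation between the probes used in Ref. [11]. The squared amplitude of the order parameter is $N_{\rm ph}/N$, an isospin scalar.

Unless stated otherwise we take $V_{ij}=V/N$, the motion-averaged interaction commonly used for vapors [10,11].

### Complex phase diagram

Let $n$ be the Rydberg fraction, $\alpha=\sqrt{m-n}$ the probe amplitude, and $\Omega=2g\alpha$ the Rabi frequency. The quartic Landau potential is replaced by

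$$
e(n)=\Delta(m-n)+\tfrac12Vn^2+\max_\zeta\Big\{\zeta n+\tfrac12\overline{(\varepsilon-E)}\Big\},\qquad \varepsilon=\delta-\zeta,\quad E=\sqrt{\varepsilon^2+\Omega^2}.\tag{2}
$$

Here $E$ is the splitting between the dressed states $|\pm\rangle$ of an atom. These splittings fill the Doppler continuum $[\Omega,\infty)$. At a minimum of $e$, with $\mu=\zeta+Vn$,

$$
n=\tfrac12\overline{(1-\varepsilon/E)},\qquad \Delta-\mu=g^2\,\overline{1/E}.\tag{3}
$$

Every minimizer has $\alpha>0$, so the symmetry is broken for all $m>0$, as at $V=0$ [12]. We call the parameters *regular* if the minimizer is unique and $e''>0$ there. This excludes only first-order transitions and critical points. All parameters with $V>-\frac12\min(g,\Gamma)$ are regular (Methods).

### Higgs and Goldstone modes

Let $\mathcal E_0<\mathcal E_1\le\dots$ be the levels of isospin $M/2$, each multiplet counted once. Let $\Psi_k$ be their members with all excitations of type 1.

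**Theorem 1 (Goldstone modes).**

(a) For any $N$, $M$, $\delta_i$ and $V_{ij}$, the lowest level of $H$ at fixed $M$ is a single multiplet of isospin $M/2$.

(b) For $V_{ij}=V/N$ and regular parameters, there are $\mu_N\to\mu$ such that

$$\|a_1\Psi_0\|^2=N\alpha^2+o(N),\qquad \|(H-\mathcal E_0+\mu_N)\,a_1\Psi_0\|=O(1).$$

By (a), rotations between the probes cost exactly zero energy. By (b), the light has a spectral line of width $O(N^{-1/2})$ at zero frequency in the frame rotating at $\mu_N$. This is the Goldstone mode of the common phase.

To state the Higgs result, define for $0\le\omega<\Omega$

$$
J(\omega)=\overline{\frac{f}{E(E^2-\omega^2)}},\qquad K(\omega)=\overline{\frac{f\,\varepsilon}{E(E^2-\omega^2)}},
$$

$$
U(\omega)=\frac{2\left[(1+g^2K)^2+g^4(\Omega^2-\omega^2)J^2\right]}{\Omega^2J}.\tag{4}
$$

The weight $f$ is the population difference between $|-\rangle$ and $|+\rangle$, equal to 1 in the ground state. We show in Methods that $U$ decreases strictly to $0$ as $\omega\to\Omega$, and that $e''=V+U(0)$. At regular parameters, the equation

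$$
V+U(\omega_H)=0\tag{5}
$$

thus has exactly one root in $(0,\Omega)$ if $V<0$, and none if $V\ge0$.

**Theorem 2 (Higgs mode).** Take $V_{ij}=V/N$ and regular parameters, and let $N\to\infty$.

(a) If $V\ge0$, then $\liminf(\mathcal E_1-\mathcal E_0)\ge\Omega$.

(b) If $V<0$, then $\mathcal E_k-\mathcal E_0\to k\omega_H$ for each $k$ with $k\omega_H<\Omega$, and the next level satisfies $\liminf(\mathcal E_k-\mathcal E_0)\ge\Omega$. Moreover,

$$
\frac1N\,|\langle\Psi_1|N_{\rm ph}|\Psi_0\rangle|^2\to Z=\frac1{|U'(\omega_H)|}>0 .\tag{6}
$$

Levels of lower isospin do not couple to the amplitude, because $N_{\rm ph}$ is a scalar. For $V<0$, a superposition of $\Psi_0$ and $\Psi_1$ is an undamped oscillation of the total probe intensity.

Binding has no threshold, because resonant atoms make $J$ diverge at the edge. Let $\rho_0$ be the value of $\rho f$ at $\varepsilon=0$. For weak attraction,

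$$
\Omega-\omega_H\simeq\frac{\pi^2}{8}\Big(\frac{\rho_0V}{\Lambda}\Big)^2\Omega,\qquad \Lambda=\big[1+g^2K(\Omega)\big]^2+\Big(\frac{\pi g^2\rho_0}{\Omega}\Big)^2 .\tag{7}
$$

For a wide line ($\Gamma\gg\Omega$) centered at $\varepsilon=0$ with $f=1$, put $\omega_H=\Omega\sin\theta$. Then $K=0$ and $J\simeq2\rho_0\theta/(\Omega^2\sin\theta\cos\theta)$, so

$$
\rho_0|V|\simeq\frac{\sin2\theta}{2\theta}\left[1+\Big(\frac{2g^2\rho_0\,\theta}{\Omega\sin\theta}\Big)^2\right].\tag{8}
$$

The mass falls from $\Omega$ to zero as $|V|$ grows to the stability limit $U(0)$. As a check, setting $\Gamma=0$ in Eq. (5) gives $\omega_H^2=\Omega^2+(\varepsilon+\Delta-\mu)^2+V\Omega^2/2E$. At $V=0$ this is the known amplitude mode of the Dicke condensate [12].

Repulsion binds a mode in the opposite branch. The substitution $a_s\to-a_s$ turns $-H$ into Eq. (1) with $\Delta,\delta_i,V$ reversed. Theorem 2 therefore also describes the highest state at fixed $M$, for which $\Delta-\mu<0$. Both cases are covered by one criterion: **an undamped Higgs mode exists exactly when $V(\Delta-\mu)<0$.** The interaction-induced region proposed in Ref. [11] has this same sign pattern, with repulsion and negative photon detuning.

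### Variance spectrum

Equation (6) is the weight of the Higgs line in the intensity variance. We now follow the amplitude in real time, for moving atoms at any temperature.

Place the atoms independently and uniformly in a periodic box at density $n_{\rm at}$, and let them move on straight lines with Maxwellian velocities. Let $V_{ij}(t)=v(\mathbf r_i(t)-\mathbf r_j(t))$ with $v$ even and bounded, and define

$$
V=n_{\rm at}\!\int v,\qquad V_1=n_{\rm at}\!\int|v|,\qquad V_2^2=n_{\rm at}\!\int v^2 .
$$

For $v=C_6/(r^6+r_c^6)$ in a large box, $V_2=|V|/\sqrt{\pi N_c}$, where $N_c$ is the mean number of atoms within a distance $r_c$.

Probe 1 starts in a coherent state of amplitude $\sqrt N\alpha$ with $\alpha>0$, and probe 2 is empty. Each atom occupies $|-\rangle$, $|+\rangle$ or $|R_2\rangle$ with Gibbs probabilities at temperature $T\ge0$, so that

$$f=\frac{2\sinh(E/2T)}{2\cosh(E/2T)+e^{-\varepsilon/2T}}>0 .$$

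Let $n$ be the resulting Rydberg fraction. We assume stationarity, $\Delta-\zeta-Vn=g^2\overline{f/E}$, and stability, $V+U(0)>0$. At $t=0$ a short Stark pulse applies $e^{i\eta N_R}$. Since $M$ is conserved, any change of $N_R$ appears with the opposite sign in $N_{\rm ph}$.

**Theorem 3 (Amplitude response).** With $\mathbb E$ the average over initial positions, velocities and internal states,

$$
\mathbb E\,\Big|\frac{\langle N_R(t)\rangle}{N}-n-\eta R(t)\Big|\le Ce^{Ct}\big(\eta^2+V_2+N^{-1/2}\big).\tag{9}
$$

The constant $C$ does not depend on the volume, and depends on $v$ only through $V_1$. The response $R(t)$ has Fourier–Laplace transform $1/[V+U(\omega)]$. As $t\to\infty$,

$$
R(t)=2Z\sin\omega_Ht+o(1)\quad(V<0),\qquad R(t)\to0\quad(V\ge0),\tag{10}
$$

with $\omega_H$ and $Z$ given by Eqs. (5) and (6).

Temperature changes the mass and the weight through $f$. It does not change the sign criterion.

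## Discussions

The Doppler spread alone does not force the Higgs and Goldstone modes to overlap. With the right sign of interaction, the Higgs line lies strictly between the Goldstone lines and the Doppler continuum. This gives a precise sense in which Rydberg interactions create an additional mode. It also gives a test: the oscillation after a Stark pulse should persist for one sign of $C_6$ and decay for the other.

The results have the following limits.

- Equation (1) omits atomic decay and photon loss, so it does not describe the steady-state limit cycles of Ref. [11].
- The light couples equally to all atoms, and Theorem 3 neglects forces on them.
- The bound (9) grows with time. It establishes the response as $N_c\to\infty$ but gives no linewidth at finite $N_c$.
- Crossed probes have unequal Doppler shifts, which lift the degeneracy of Theorem 1(a). Theorem 2 still holds in the conserved sector where all excitations are of type 1.

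In summary, the two-probe Rydberg Hamiltonian has exact Goldstone modes and, precisely when $V(\Delta-\mu)<0$, an isolated Higgs level below the Doppler continuum. Its mass and weight are fixed by Eq. (4).

## Methods

We first reduce the Hamiltonian and analyze the effective potential. We then solve the linearized problem and show that it gives the exact levels. Finally we treat moving atoms. The positive constants $C$ and $c$ are independent of $N$ and may change from line to line.

### Hamiltonian

The proof of Theorem 1(a) follows the positivity argument of Ref. [17]. The numbers $M_1,M_2$ of excitations of each type are conserved. At fixed $(M_1,M_2)$, the off-diagonal elements of $H$ in the occupation basis are nonpositive. The matrix is irreducible, because every excitation can be moved into the light. By the Perron–Frobenius theorem, its lowest state is unique and positive.

All states of the sector $(M,0)$ have isospin $M/2$, and $I^-$ has nonnegative matrix elements. So $(I^-)^{M_2}\Psi_0$ is a nonzero, nonnegative eigenvector, and must be the lowest state of the sector $(M-M_2,M_2)$. This proves Theorem 1(a).

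In the sector $(M,0)$ the photon number is $M-N_R$, so a state is labeled by an atomic configuration with $N_R\le M$. Put $\hat n=N_R/N$, $S^+=\sum_i|R_1\rangle\langle0|_i$ and $F(n)=\sqrt{m-n}$ with $m=M/N$. After shifting each $\delta_i$ by $-V/2N$,

$$
H=\sum_i\delta_in_i+N\big[\Delta(m-\hat n)+\tfrac12V\hat n^2\big]-g\big[S^+F(\hat n)+F(\hat n)S^-\big].\tag{11}
$$

We use one elementary bound repeatedly. Given one-atom states $\phi_i$, let $q_i=1-|\phi_i\rangle\langle\phi_i|$ and $\mathcal N=\sum_iq_i$. If $o_i$ acts on atom $i$, with $\langle\phi_i|o_i|\phi_i\rangle=0$ and $\|o_i\|\le w_i$, then

$$
\Big\|\sum_io_i\psi\Big\|\le\Big(\sum_iw_i^2\Big)^{1/2}\|\psi\|+2\sum_iw_i\|q_i\psi\| .\tag{12}
$$

To see this, write $o_i=o_iq_i+r_i$ with $r_i=q_io_i(1-q_i)$. For $i\ne j$ we have $\langle r_i\psi,r_j\psi\rangle=\langle r_j^\dagger\psi,r_i^\dagger\psi\rangle$, and $\|r_i^\dagger\psi\|\le w_i\|q_i\psi\|$. Expanding $\|\sum_ir_i\psi\|^2$ gives Eq. (12). For bounded $w_i$, it follows that $\|\sum_io_i\psi\|^2\le CN\langle\mathcal N+1\rangle_\psi$.

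### Landau-type effective potential

Maximizing over $\zeta$ in Eq. (2) gives the first relation in Eq. (3), and

$$e'(n)=-\Delta+Vn+\zeta+g^2\overline{1/E}.$$

As $n\to0$, $\zeta\to-\infty$. At the upper end $n\to\min(m,1)$, either $m\ge1$ and $\zeta\to+\infty$, or $m<1$ and $\overline{1/E}$ diverges logarithmically at bounded $\zeta$. Hence every minimizer is interior and satisfies Eq. (3).

Evaluate $J$ and $K$ at $\omega=0$ with $f=1$. Differentiating the first relation in Eq. (3) gives $\frac12\Omega^2J\zeta'=1+g^2K$. Also $(\overline{1/E})'=K\zeta'+2g^2J$. Therefore, at every interior $n$,

$$
e''(n)=V+\frac{2(1+g^2K)^2}{\Omega^2J}+2g^4J=V+U(0).
$$

If $g^2|K|\le\frac12$, the bound $\Omega^2J\le2\max\rho$ gives $U(0)>\Gamma/2$. Otherwise Jensen's inequality gives $J\ge|K|^{3/2}$, so $U(0)>g/\sqrt2$. Thus $e$ is strictly convex whenever $V>-\frac12\min(g,\Gamma)$.

### Massless and massive excitations

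Let $x=\overline{\langle\sigma^x\rangle}=\overline{f\Omega/E}$ be the polarization. The collective part of the energy per atom is

$$\mathcal W(n,x)=\Delta(m-n)+\tfrac12Vn^2-gx\sqrt{m-n}.$$

Stationarity reads $\Delta-\mu=gx/2\alpha=g^2\overline{f/E}$. The Hessian of $\mathcal W$ is then

$$
W_{xx}=0,\qquad W_{xn}=\frac{g^2}{\Omega},\qquad W_{nn}=V+\frac{2g^4\,\overline{f/E}}{\Omega^2}.
$$

The matrix elements of $\sigma^x$ and $n_i$ between $|-\rangle$ and $|+\rangle$ are $o_x=\varepsilon/E$ and $o_n=\Omega/2E$. Put $u_a=\sqrt{2E}\,o_a$, and define on $L^2(\rho f)$ the dynamical matrix

$$
\mathcal L=E^2+\sum_{a,b}W_{ab}|u_a\rangle\langle u_b| .\tag{13}
$$

The susceptibilities $\chi_{ab}=\langle u_a,(E^2-\omega^2)^{-1}u_b\rangle$ are

$$
\chi_{nn}=\tfrac12\Omega^2J,\qquad\chi_{xn}=\Omega K,\qquad\chi_{xx}=2\overline{f/E}-2(\Omega^2-\omega^2)J .
$$

In the determinant below, the terms containing $\overline{f/E}$ cancel:

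$$
\begin{aligned}
D=\det(1+W\chi)&=(1+W_{xn}\chi_{xn})^2+W_{nn}\chi_{nn}-W_{xn}^2\chi_{xx}\chi_{nn}\\
&=(1+g^2K)^2+g^4(\Omega^2-\omega^2)J^2+\tfrac12V\Omega^2J .
\end{aligned}
$$

Since $W_{xx}=0$, the resolvent identity gives

$$
\langle u_n,(\mathcal L-\omega^2)^{-1}u_n\rangle=\frac{\chi_{nn}}{D}=\frac1{V+U(\omega)} .\tag{14}
$$

**Below the edge.** The spectrum of $\mathcal L$ below $\Omega^2$ consists of the zeros of $D$. It has at most one eigenvalue there, counting multiplicity, because $W$ has one negative direction.

At $V=0$ we have $D>0$ for all $\omega^2<\Omega^2$. By Eq. (14), $1/U$ is then the Stieltjes transform of a positive measure on $[\Omega^2,\infty)$. So $U$ is strictly decreasing in $\omega^2$, and $V+U(0)>0$ implies that $\mathcal L$ is strictly positive. These facts also hold when $\rho$ is replaced by the distribution of finitely many $\delta_i$.

For the Gaussian profile, as $\omega\to\Omega$, $K$ has a finite limit (a principal value) and

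$$J=\frac{\pi\rho_0}{\Omega\sqrt{\Omega^2-\omega^2}}+O(1).$$

Hence $U\simeq2\Lambda\sqrt{\Omega^2-\omega^2}/(\pi\rho_0\Omega)\to0$. This proves the statement after Eq. (5), and Eq. (7). The pole of Eq. (14) has the form $2\omega_HZ/(\omega_H^2-\omega^2)$.

**At and above the edge.** For $\omega>\Omega$, the boundary values $\chi(\omega+i0)$ are continuous. Their imaginary part is a positive combination of two rank-one matrices, from $\varepsilon=\pm\sqrt{\omega^2-\Omega^2}$. The two vectors $(u_x,u_n)$ are linearly independent, so this imaginary part is positive definite. Thus $W^{-1}+\chi$ is invertible, and Eq. (14) has continuous boundary values.

There is no point mass at the edge, since $(\Omega^2-\omega^2)/(V+U)\to0$ for every $V$. The spectral measure of $\mathcal L$ in the vector $u_n$ is therefore absolutely continuous, apart from the single point $\omega_H^2$ when $V<0$.

### Exact level spectrum

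We prove Theorems 2 and 1(b) by adapting the localization method of Ref. [16] to nonidentical atoms and to the nonpolynomial operator (11).

In this subsection all averages use the actual $\delta_i$. Since $\varepsilon-E$ is Lipschitz in $\delta$ and $\Omega$, the finite-$N$ potential converges uniformly to Eq. (2). Its minimizer $n$, and with it $\zeta,\Omega,\mu$ and $U$, converge to their limiting values. Put $\mathcal E_*=Ne(n)$ and $z=\hat n-n$. Define $q_i$ and $\mathcal N$ with $\phi_i=|-\rangle_i$.

**Step 1: smoothing and localization.** Define $\tilde H$ on all atomic configurations by two changes in Eq. (11). Multiply $F$ by a smooth cutoff, with values in $[0,1]$, that equals 1 near the minimizer and vanishes near and beyond $m$. Add $NP(\hat n)$, where $P\ge0$ is smooth, vanishes near the minimizer and is large beyond $m$. The potential of $\tilde H$ then has the same unique minimum, and $\tilde H$ agrees with $H$ on states with small $|z|$.

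For Hermitian $A_k$ with $\sum_kA_k^2=1$,

$$H=\sum_kA_kHA_k+\tfrac12\sum_k[A_k,[A_k,H]].$$

For smooth functions of $\hat n$ varying on a scale $\ell$, the last term is $O(1/N\ell^2)$. Indeed, $H$ changes $N_R$ by at most one, and the part that changes it has norm $O(N)$. The same applies to $\tilde H$ and $\mathcal N$.

The same error bound holds for $\tilde H$ and a two-term partition in $\mathcal N/N$. Fourier representation gives

$$\|[B(X),[B(X),Y]]\|\le\Big(\int|k\hat B(k)|\,dk\Big)^2\|[X,[X,Y]]\| ,$$

so it suffices that $\|[\mathcal N,[\mathcal N,\tilde H]]\|=O(N)$. This holds because $\tilde H-\sum_iE_iq_i$ is, up to a constant, $N$ times a polynomial in smooth functions of averages of bounded one-atom operators. Commutation with $\mathcal N$ maps such averages to such averages.

**Step 2: a rough bound.** For each $\kappa>0$ there is $c>0$ such that, for large $N$,

$$
H-\mathcal E_*\ge c(\mathcal N-\kappa N),\tag{15}
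$$

and likewise for $\tilde H$.

To prove it, localize $\hat n$ in windows of width $N^{-1/4}$. For a normalized state in one window, put $n'=\langle\hat n\rangle$. Replacing each function of $\hat n$ by its value at $n'$ costs $o(N)$ and leaves a one-atom Hamiltonian. Hence $\langle H\rangle\ge Ne(n')-o(N)$. If $n'$ stays away from $n$, this exceeds $\mathcal E_*+cN$, which suffices because $\mathcal N\le N$.

If $n'$ is close to $n$, the one-atom Hamiltonian also yields the term $\Omega(n')\langle\mathcal N'\rangle$, where $\mathcal N'$ is defined with the dressed states at $n'$. These depend continuously on $n'$, uniformly in $\delta_i$, because $E_i\ge\Omega>0$. So $\|\mathcal N'-\mathcal N\|\le\kappa N/2$, and summing over windows gives Eq. (15).

By Eq. (12), $\langle z^2\rangle\le C\langle\mathcal N+1\rangle/N$. Thus states supported away from $z=0$, or away from $\mathcal N/N=0$, have energy at least $\mathcal E_*+cN$.

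**Step 3: expansion.** Identify $|+\rangle_i$ with one quantum of a boson $c_i$, so that $\mathcal N$ becomes the boson number. Define

$$
H_B=H_0+\tfrac12\sum_{a,b}W_{ab}O_aO_b,\qquad H_0=\sum_iE_ic_i^\dagger c_i,\qquad O_a=\frac1{\sqrt N}\sum_io_{a,i}(c_i+c_i^\dagger).
$$

There is a bounded constant $C_N$ such that, on atomic states with $\mathcal N\le\kappa N$ and for $1/N\le\kappa\le1$,

$$
\big|\langle\tilde H-\mathcal E_*-C_N-H_B\rangle\big|\le C\sqrt\kappa\,\langle\mathcal N+1\rangle .\tag{16}
$$

To prove it, put $\tilde S^\pm=S^\pm-Nx/2$ and $\tilde X=\tilde S^++\tilde S^-$, and expand in $z$. By Eq. (3), the constant and linear terms are $\mathcal E_*+\sum_iE_iq_i$. The quadratic terms are

$$\tfrac12NW_{nn}z^2+\tfrac12W_{xn}\{\tilde X,z\}-\tfrac12W_{xn}(x+\tilde X/N).$$

The remainders have the forms $O(N|z|^3)$ and $\tilde S^+O(z^2)+\text{h.c.}$ Equation (12) gives

$$\|\tilde S^\pm\psi\|\le C\sqrt N\langle\mathcal N+1\rangle^{1/2},\qquad \|z^2\psi\|\le C\sqrt\kappa\,\|z\psi\|,$$

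where the second bound uses that $z$ raises $\mathcal N$ by at most one. So both remainders, and the term $\tilde X/N$, obey the bound in Eq. (16).

The operators $\sqrt Nz$ and $\tilde X/\sqrt N$ are the spin versions of $O_n$ and $O_x$, plus diagonal terms bounded by $C\mathcal N/\sqrt N\le C\sqrt{\kappa\mathcal N}$. Normal-ordered spin and boson bilinears have equal expectations on states without double occupancy. The reordering terms differ by at most $C\mathcal N/N$. This proves Eq. (16).

In the coordinates $(c_i+c_i^\dagger)/\sqrt{2E_i}$, $H_B$ is a system of oscillators whose squared frequencies are the eigenvalues of $\mathcal L$. Its excitation energies below $\Omega$ are therefore the multiples of the finite-$N$ root of Eq. (5), which tends to $\omega_H$. There are none for $V\ge0$.

Its ground energy $\frac12{\rm Tr}(\sqrt{\mathcal L}-E)$ is bounded, since $\mathcal L\ge c$ and $\mathcal L-E^2$ has bounded trace norm. The same is true after replacing $W$ by $W/(1-c')$ with $c'$ small. Hence

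$$
H_B\ge c'H_0-C\ge c\,\mathcal N-C .\tag{17}
$$

**Step 4: lower bound.** Choose $A_1^2+A_2^2=1$, with $A_1(\hat n)$ equal to 1 near $z=0$ and supported where $H$ and $\tilde H$ agree. Choose $B_1^2+B_2^2=1$, with $B_1(\mathcal N/N)$ equal to 1 below $\kappa/2$ and to 0 above $\kappa$. Put $\Pi=B_1A_1$. Localizing twice and using Steps 2 and 3,

$$
H-\mathcal E_*\ge\Pi^\dagger\big[H_B+C_N-C\sqrt\kappa(\mathcal N+1)\big]\Pi+c_\kappa N(1-\Pi^\dagger\Pi)-\frac{C_\kappa}{N}.\tag{18}
$$

Apply the min–max principle and Eq. (17), and let $N\to\infty$ and then $\kappa\to0$. For each fixed $k$ considered in Theorem 2, $\mathcal E_k-\mathcal E_*-C_N$ is at least the $k$th level of $H_B$ minus $o(1)$.

For an eigenvector $\Psi$ with energy $\mathcal E_*+O(1)$, Eq. (18) also gives $\langle\mathcal N\rangle_{\Pi\Psi}\le C$ and $\|(1-\Pi)\Psi\|^2\le C/N$. Since $\mathcal N\le N$,

$$
\langle\mathcal N\rangle_\Psi\le C .\tag{19}
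$$

**Step 5: upper bound.** Let $H_B\varphi=\lambda\varphi$, with $\|\varphi\|=1$ and excitation energy at most $\Omega-d$ for a fixed $d>0$. With $G_i=\sum_{ab}o_{a,i}W_{ab}O_b$, commuting $c_i$ through $H_B$ gives

$$
(H_B-\lambda+E_i)\,c_i\varphi=-\frac{G_i\varphi}{\sqrt N},\qquad
(H_B-\lambda+2E_i)\,c_i^2\varphi=-\frac{(2G_ic_i+[c_i,G_i])\varphi}{\sqrt N}.
$$

The operators on the left are at least $d$, so by Eq. (17) they are at least $c(\mathcal N+1)$. Also $G_i^2\le C(\mathcal N+1)$ and $[c_i,G_i]=O(N^{-1/2})$. It follows that

$$\|(\mathcal N+1)^{1/2}c_i\varphi\|\le C/\sqrt N,\qquad\|c_i^2\varphi\|\le C/N .$$

Summing the squares over $i$ shows that $\langle\mathcal N^2\rangle_\varphi\le C$ and that double occupancy has probability $O(1/N)$. In particular, $\|H_0\varphi\|\le C$.

Let $\varphi'$ be the projection of $\varphi$ on states with no double occupancy and $\mathcal N\le\sqrt N$. The remainder $r=\varphi-\varphi'$ has norm $O(N^{-1/2})$. The projection commutes with $H_0$, so

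$$|\langle r,H_Br\rangle|\le C\langle r,(H_0+1)\varphi\rangle\to0 .$$

Now use the vectors $A_1\varphi'$, which differ from $\varphi'$ by $O(N^{-1/2})$, as trial states for $H$. For any normalized linear combination of the $\varphi'$, the localization formula and Step 2 give

$$\langle A_1\varphi',(H-\mathcal E_*)A_1\varphi'\rangle\le\langle\varphi',(\tilde H-\mathcal E_*)\varphi'\rangle+C/N .$$

Equation (16) with $\kappa=N^{-1/2}$ and the min–max principle give the matching upper bounds. This proves the statements about levels in Theorem 2.

**Step 6: matrix elements.** For $V<0$, the two lowest levels are simple and separated by gaps from each other and from the rest. The trial states attain their energies up to $o(1)$, so they approach $\Psi_0$ and $\Psi_1$ in norm, up to phases.

By Eqs. (12) and (19), $\sqrt Nz$ is bounded on all these vectors. Hence $\langle\Psi_1|\sqrt Nz|\Psi_0\rangle$ approaches the oscillator matrix element of $O_n$. The square of that element is the pole strength in Eq. (14) divided by $2\omega_H$, which is $Z$. Since $N_{\rm ph}=M-N_R$, this proves Eq. (6).

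Finally, $[H,a_1]=-\Delta a_1+gS^-/\sqrt N$, and $a_1$ acts on configurations as $\sqrt NF(\hat n)$. With $\mu_N=\Delta-gx/2\alpha$,

$$
(H-\mathcal E_0+\mu_N)a_1\Psi_0=g\Big[\frac{\tilde S^-}{\sqrt N}-\frac{x\sqrt N}{2\alpha}\big(F(\hat n)-\alpha\big)\Big]\Psi_0 .
$$

Since $|F(\hat n)-\alpha|\le|z|/\alpha$, Eqs. (12) and (19) bound the right side by a constant. They also give $\|a_1\Psi_0\|^2=N\alpha^2+O(\sqrt N)$. This proves Theorem 1(b).

### Effective dynamics of moving atoms

Consider the mean-field equations

$$
i\dot\alpha=\Delta\alpha-g\,\overline{\langle\sigma^-\rangle},\qquad h_i(t)=[\delta_i+Vn(t)]\,n_i-g(\alpha\sigma_i^++\alpha^*\sigma_i^-).
$$

Here $\sigma^-=|0\rangle\langle R_1|$, and averages include the initial populations. Atom $i$ evolves under $h_i$ into a state $\phi_i(t)$, and probe 2 stays empty.

**Linearization.** The quantity $m=|\alpha|^2+n$ is conserved. In the frame that follows the phase of $\alpha$, the one-atom Hamiltonian is $\delta_in_i+(\partial_n\mathcal W)n_i+(\partial_x\mathcal W)\sigma_i^x$. To first order in $\eta$, the changes $y=(y_x,y_n)$ of $x$ and $n$ obey

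$$
y_a(t)=\eta\chi_{an}(t)-\sum_{b,b'}\int_0^t\chi_{ab}(t-t')W_{bb'}\,y_{b'}(t')\,dt',\qquad\chi_{ab}(t)=\Big\langle u_a,\frac{\sin Et}{E}u_b\Big\rangle .
$$

The solution is $y_n=\eta R(t)$ with

$$R(t)=\Big\langle u_n,\frac{\sin(\sqrt{\mathcal L}\,t)}{\sqrt{\mathcal L}}\,u_n\Big\rangle .$$

Its transform is Eq. (14). The spectral decomposition found above and the Riemann–Lebesgue lemma give Eq. (10). Apart from the norm-preserving rotation by $\delta_i$, the mean-field equations are quadratic in bounded variables. Gronwall's inequality therefore bounds the second-order remainder by $Ce^{Ct}\eta^2$.

**Comparison with the exact dynamics.** We use the counting method of Ref. [18]. Define $q_i$ and $\mathcal N$ with the states $\phi_i(t)$. Put $b_1=a_1-\sqrt N\alpha(t)$, $b_2=a_2$ and

$$\beta=\langle b_1^\dagger b_1+b_2^\dagger b_2+\mathcal N\rangle/N ,$$

so that $\beta(0)=0$. The mean-field Hamiltonian leaves $\beta$ constant. Up to a number, $H$ differs from it by

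$$
-\frac g{\sqrt N}\sum_s\big(b_s^\dagger\tilde S_s^-+\text{h.c.}\big)+\sum_{i<j}V_{ij}\tilde n_i\tilde n_j+\sum_i\xi_in_i .
$$

Here $\tilde S_s^-$ is $\sum_i|0\rangle\langle R_s|_i$ minus $N$ times its mean-field average per atom, and

$$\tilde n_i=n_i-\langle n_i\rangle_{\phi_i},\qquad\xi_i=\sum_{j\ne i}V_{ij}\langle n_j\rangle_{\phi_j}-Vn(t).$$

Also put $\xi_0=N^{-1}\sum_i\langle\sigma_i^-\rangle_{\phi_i}-\overline{\langle\sigma^-\rangle}$. The three terms contribute to $N\dot\beta$ as follows.

1. By Eq. (12), the first contributes at most $C(N\beta+1+N|\xi_0|^2)$.

2. The commutator of the second with $\mathcal N$ is $\sum_i[\tilde n_i,q_i]Y_i$, where $Y_i=\sum_{j\ne i}V_{ij}\tilde n_j$. Its expectation is at most $2\sum_i\|q_i\psi\|\,\|Y_i\psi\|$ in modulus. By Eq. (12), this is at most
$$C\sum_i\Big[\langle q_i\rangle+\sum_jV_{ij}^2+\langle q_i\rangle\sum_j|V_{ij}|\Big].$$
Since $\langle q_i\rangle\le1$, the last term is at most $(V_1+1)\langle q_i\rangle+(\sum_j|V_{ij}|-V_1)^2$.

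3. The third contributes at most $C\sum_i(\xi_i^2+\langle q_i\rangle)$.

At each time the positions are independent and uniform, and are independent of the velocities and of the states $\phi_j(t)$. The quantities $|\xi_0|^2$, $\xi_i^2$, $\sum_jV_{ij}^2$ and $(\sum_j|V_{ij}|-V_1)^2$ thus all have mean $O(V_2^2+1/N)$. Gronwall's inequality gives

$$\mathbb E\beta(t)\le e^{Ct}(V_2^2+1/N).$$

By Eq. (12), $\langle N_R\rangle/N$ differs from $N^{-1}\sum_i\langle n_i\rangle_{\phi_i}$ by at most $C\sqrt{\beta+1/N}$. The latter sum differs from $n(t)$ by $O(N^{-1/2})$ on average. Together with the linearization, this proves Eq. (9) and completes the proof of Theorem 3.
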